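\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On Engulfing and Separability in Word Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Minasyan's theorem describing the profinite closures of quasiconvex subgroups in a
hyperbolic group that engulfs all of its proper quasiconvex subgroups.
\end{abstract}

\maketitle

\section{Introduction}

The cosets of the finite index subgroups of a group $G$ form a basis of the {\it profinite topology} on $G$.
The closure of a subgroup $H$ in this topology is the intersection of the finite index subgroups containing $H$,
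and $H$ is called {\it separable} if it is closed. Throughout the paper $Q$ stands for the closure of the trivial
subgroup. So $G$ is residually finite exactly when $Q=\{1\}$.

Now let $G$ be word hyperbolic. A subgroup $H$ is {\it $\eta$-quasiconvex} if every geodesic of the Cayley graph with
both ends in $H$ stays within distance $\eta$ of $H$, and {\it quasiconvex} if this holds for some $\eta$.
One says that $G$ is GFERF if all its quasiconvex subgroups are separable.

A subgroup is {\it engulfed} if some proper finite index subgroup of $G$ contains it. Every proper separable
subgroup is engulfed. D. Long \cite{Long} discovered a partial converse for closed hyperbolic $3$-manifold groups,
and G. Niblo and B. Williams \cite{NW} extended it to hyperbolic groups. They proved that if $G$ engulfs all
finitely generated subgroups whose limit set is not the whole boundary, then $Q$ is finite and each quasiconvex
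subgroup has finite index in its closure. A. Minasyan showed that it is enough to engulf quasiconvex subgroups,
and he determined the closure exactly.

\begin{thm}[{\cite[Thm. 1]{Min}}] \label{thm:free}
Let $G$ be a hyperbolic group generated by $s \in \N$ elements. If all proper quasiconvex subgroups of $G$ that are
free of rank $s$ are engulfed, then $Q$ is finite. In particular, such a group is residually finite provided it has no
torsion.
\end{thm}

\begin{thm}[{\cite[Thm. 2]{Min}}] \label{thm:main}
Let $G$ be a hyperbolic group in which all proper quasiconvex subgroups are engulfed. Then $Q$ is finite, and the
profinite closure of any quasiconvex subgroup $H \le G$ equals $HQ$. In particular, $H$ has finite index in its closure.
\end{thm}

Theorem \ref{thm:main} has the following immediate consequence.

\begin{cor}[{\cite[Thm. 3, Cor. 1]{Min}}] \label{cor:gferf}
If a group as in Theorem \ref{thm:main} is residually finite or torsion-free, then it is GFERF.
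\end{cor}

The purpose of this paper is to give a simpler proof of these results. In \cite{Min}, Theorem~\ref{thm:main} is
reached in three stages, each applying a combination theorem: first $Q$ is shown to be finite, then $H$ is shown to have
finite index in its closure, and finally this index is computed. The middle stage requires a free quasiconvex subgroup of the
closure that meets all conjugates of $H$ trivially. Its construction relies on A. Ol'shanskii's suitable elements,
on E. Swenson's theorem about intersections of limit sets, and on earlier work of Minasyan about subgroups of infinite index.

We need none of this, because a {\it single} element of the closure lying outside $H$ already does the job.
Let $E$ denote the kernel of the action of $G$ on its boundary. It is finite when $G$ is non-elementary, that is, not virtually
cyclic.

\begin{thm} \label{thm:complete}
Let $G$ be a non-elementary hyperbolic group and let $H$ be a quasiconvex subgroup of infinite index containing $E$.
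For every $k \in G \setminus H$ there is a quasiconvex subgroup $M \le G$ such that
$$H \le M, \qquad k \notin M, \qquad \langle M,k \rangle=G.$$
\end{thm}

Any subgroup that engulfs $M$ must omit $k$, so it separates $k$ from $H$. This is essentially the whole deduction of
Theorem \ref{thm:main}. To construct $M$ (when $E=\{1\}$) we take generators $x_1,\dots,x_s$ of $G$ modulo $H$ and put
$$M=\langle H,\ a_1,\dots,a_s,\ x_1a_1k,\dots,x_sa_sk \rangle .$$
Clearly $\langle M,k\rangle=G$ for any choice of the $a_i$. If the elements $a_i^{\pm 1}$ are close to generic points of
the boundary, then ping-pong shows that $M$ is quasiconvex and misses $k$. The same ping-pong lemma
gives Theorem \ref{thm:free}, and also the combination theorem \cite[Thm. 5]{Min} (Corollary \ref{cor:comb} below).
Only textbook facts about hyperbolic groups are assumed; they are listed in Section \ref{sec:prelim}.
The remaining result of \cite{Min}, on free products of GFERF groups, is a separate application of a theorem of R. Burns
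and is not discussed here.

The tools we use have a long history. Altering the generators of $G$ by elements of a profinite closure and then playing ping-pong
is the method of \cite{Long,NW}, and our proof of Theorem \ref{thm:free} follows the plan of the one in \cite{Min}.
The closest precedent for Theorem \ref{thm:complete} is I. Kapovich's argument on Frattini subgroups \cite{Kap}, which in effect treats
$H=\{1\}$ and $k$ of infinite order, using generators of the form $k^mx_ik^n$; see also \cite{GOR}.
Lemma \ref{lem:pp} is a combination theorem of Klein--Maskit type. Related statements appear in
\cite[5.3.C]{Gromov}, \cite{Gitik}, \cite{Arzh} and \cite{TW}, and a ping-pong criterion for quasiconvexity of free subgroups, with
the game played on subsets of the group, is given in \cite[Prop. 3.6]{OTY}.
The new ingredient is the use of the pairs $a_i$, $x_ia_ik$. They require nothing of $k$ except that $k\notin H$, and
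so they make it unnecessary to study the closure of $H$ at all.

\section{Preliminaries} \label{sec:prelim}

Let $G$ be a hyperbolic group. We fix a finite generating set, and write $d$ for the metric on the Cayley graph, $|g|$ for $d(1,g)$,
$[x,y]$ for a geodesic from $x$ to $y$, and $\cO_r(A)$ for the closed $r$-neighborhood of $A$. Choose $\delta$ so that
geodesic triangles are $\delta$-slim; geodesic quadrangles are then $2\delta$-slim. The Gromov product
$(y|z)_x=\frac12\bigl(d(x,y)+d(x,z)-d(y,z)\bigr)$ satisfies the familiar inequalities
\begin{equation} \label{eq:prod}
(y|z)_x \le d(x,[y,z]) \le (y|z)_x+2\delta .
\end{equation}
We abbreviate $(y|z)_1$ to $(y|z)$. Let $\partial G$ be the Gromov boundary and $\hG=G \cup \partial G$. The following facts
are standard; see \cite{Gromov}, \cite{GH} and \cite{BH}.

\begin{itemize}
\item[(F1)] The space $\hG$ is compact and metrizable, $G$ is a dense set of isolated points in it, and left multiplication
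extends to an action of $G$ on $\hG$ by homeomorphisms. If sequences $x_n,y_n \in G$ converge to $x,y \in \hG$, then
$(x_n|y_n) \to \infty$ if and only if $x=y \in \partial G$.

\item[(F2)] If $G$ is non-elementary, then $\partial G$ is non-empty, has no isolated points, and has no closed $G$-invariant
subsets other than $\emptyset$ and $\partial G$. The kernel $E$ of the action on $\partial G$ is finite.

\item[(F3)] If $H_0$ has finite index in $H \le G$, then $H_0$ is quasiconvex if and only if $H$ is. For non-elementary $G$
the projection $G \to G/E$ is a quasiisometry. Hence $G/E$ is hyperbolic, its boundary is equivariantly homeomorphic to
$\partial G$, and a subgroup $H \ge E$ is quasiconvex in $G$ if and only if $H/E$ is quasiconvex in $G/E$.
\end{itemize}

The {\it limit set} $\Lambda(H)$ of a subgroup $H$ consists of the accumulation points of $H$ in $\hG$. It is a closed
$H$-invariant subset of $\partial G$. By compactness, any sequence of distinct elements of $H$ has a subsequence $(h_n)$ such that
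both $h_n$ and $h_n^{-1}$ converge to points of $\Lambda(H)$.

Note two consequences of (F1). The Gromov product is bounded on $A \times B$ whenever $A,B \subseteq G$ have disjoint closures
in $\hG$. Also, if $g_n \to \xi \in \partial G$, then $g_nk \to \xi$ for each $k \in G$, because $(g_n|g_nk) \ge |g_n|-|k|$.
We will make constant use of the well-known convergence property \cite{Tukia}, whose proof we recall.

\begin{lemma} \label{lem:conv}
Let $g_n \in G$ satisfy $g_n \to \xi$ and $g_n^{-1} \to \zeta$, where $\xi,\zeta \in \partial G$.
If $x_n \to x$ in $\hG$ and $x \neq \zeta$, then $g_nx_n \to \xi$.
\end{lemma}

\begin{proof} Since $G$ is dense in $\hG$ and each $g_n$ acts continuously, we may assume that $x_n \in G$. By (F1) the products
$(g_n^{-1}|x_n)$ are bounded. Hence $(g_n|g_nx_n)=|g_n|-(g_n^{-1}|x_n) \to \infty$, and (F1) shows that $\xi$ is the only
possible limit of a subsequence of $(g_nx_n)$.
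\end{proof}

\section{Auxiliary facts about the boundary}

In this section $G$ is a non-elementary hyperbolic group. Both lemmas are of a known kind (compare \cite[8.2]{Gromov} and
\cite{KS}), and we prove them in full.

\begin{lemma} \label{lem:poles}
Let $N$ be an infinite normal subgroup of $G$. For any $\xi,\zeta \in \partial G$ there are elements $a_n \in N$ with
$a_n \to \xi$ and $a_n^{-1} \to \zeta$.
\end{lemma}

\begin{proof} As $N$ is normal, its limit set and its set of fixed points in $\partial G$ are closed and $G$-invariant. As $N$ is infinite,
(F2) shows that the first set is $\partial G$ and the second is empty. Choose $u_n,v_n \in N$ with $u_n \to \xi$ and $v_n \to \zeta$.
After passing to subsequences, $u_n^{-1} \to \xi'$ and $v_n^{-1} \to \zeta'$. Since $N$ does not fix $\zeta'$, there is $c \in N$ with
$c\zeta' \neq \xi'$. By Lemma \ref{lem:conv}, $a_n=u_ncv_n^{-1}$ tends to $\xi$ and $a_n^{-1}=v_nc^{-1}u_n^{-1}$ tends to $\zeta$.
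\end{proof}

\begin{lemma} \label{lem:generic}
Suppose that $E=\{1\}$ and $H \le G$ is an $\eta$-quasiconvex subgroup of infinite index. Then infinitely many $G$-orbits in
$\partial G$ are disjoint from $\Lambda(H)$ and consist of points with trivial stabilizer.
\end{lemma}

\begin{proof} We will check that $\Lambda(H)$ and the sets $\mathrm{Fix}(g) \subseteq \partial G$, $g \neq 1$, have empty interior.
This suffices. Indeed, these sets are closed, and $\partial G$ is a compact metrizable space without isolated points. So, by Baire's theorem,
uncountably many points lie outside all the sets $g\Lambda(H)$, $g\in G$, and $\mathrm{Fix}(g)$, $g \ne 1$, whereas each orbit is countable.

Let $g_1,g_2,\dots$ be shortest representatives of distinct cosets $Hg_n$. For $h \in H$, \eqref{eq:prod} gives
$$|g_n|=d(g_n,H) \le (1|h)_{g_n}+2\delta+\eta=|g_n|-(g_n|h)+2\delta+\eta .$$
Thus $(g_n|h) \le 2\delta+\eta$, and an accumulation point $\alpha \in \partial G$ of $(g_n)$ cannot lie in $\Lambda(H)$.
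Given $\xi \in \Lambda(H)$, take $h_n \in H$ such that $h_n \to \xi$ and $h_n^{-1}$ converges. The points $h_n\alpha$ are outside
$\Lambda(H)$ and tend to $\xi$ by Lemma \ref{lem:conv}. So $\Lambda(H)$ has empty interior.

Now let $g$ fix a non-empty open set $U \subseteq \partial G$ pointwise. Take $u_n \in G$ converging to a point of $U$, with
$u_n^{-1} \to \zeta$, and put $f_n=u_n^{-1}gu_n$. For each $\alpha \in \partial G \setminus\{\zeta\}$ and all large $n$ we have
$u_n\alpha \in U$, and hence $f_n\alpha=\alpha$. If there were infinitely many distinct $f_n$, then along a subsequence we would have
$f_n \to \beta$ and $f_n^{-1} \to \beta'$ with $\beta,\beta' \in \partial G$. Any boundary point $\alpha \notin\{\zeta,\beta,\beta'\}$ would then contradict
Lemma \ref{lem:conv}. So some conjugate of $g$ occurs infinitely often among the $f_n$. It fixes every boundary point other than $\zeta$,
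hence also $\zeta$. Therefore $g \in E=\{1\}$.
\end{proof}

\section{Free products with a quasiconvex subgroup}

Here $G$ is any hyperbolic group. Given $H \le G$, let us call a family $(\xi_i)_{i \in I}$ of points of
$\partial G \setminus \Lambda(H)$ {\it $H$-independent} if the equality $\xi_i=h\xi_j$, $h \in H$, holds only when $h=1$ and $i=j$.

\begin{lemma} \label{lem:pp}
Let $H \le G$ be $\eta$-quasiconvex, let $k \in G\setminus H$, and let $(\xi_i)_{i \in I}$, $I=\{\pm 1,\dots,\pm r\}$, be an
$H$-independent family. Suppose that elements $t_{i,n} \in G$ satisfy $t_{-i,n}=t_{i,n}^{-1}$ and $\lim_{n \to \infty} t_{i,n}=\xi_i$ for all $i \in I$.
Then for every sufficiently large $n$ the subgroup $M=\langle H,t_{1,n},\dots,t_{r,n} \rangle$ is quasiconvex, does not contain $k$,
and is the free product of $H$ and a free group with basis $t_{1,n},\dots,t_{r,n}$.
\end{lemma}

\begin{proof} The set $H \cup Hk \cup \Lambda(H)$ is closed in $\hG$ and contains none of the points $\xi_i$. Choose closed neighborhoods
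$V_i \subseteq \hG$ of $\xi_i$ that are disjoint from it, and let $V$ be their union. Only finitely many $h \in H$ satisfy
$V \cap hV \neq \emptyset$. Otherwise we could find $h_n \in H$ and $x_n \in V$ such that $h_nx_n \in V$, the sequence $x_n$ converges, and
$h_n^{\pm 1}$ converge to points of $\Lambda(H)$. By Lemma \ref{lem:conv}, $h_nx_n$ would tend to a point of $\Lambda(H)$, which is impossible.
So $H$-independence allows us to shrink the $V_i$ until
\begin{equation} \label{eq:disj}
V_i \cap hV_j=\emptyset \quad \text{for all } h \in H \text{ and } i,j \in I \text{ with } (h,j) \neq (1,i).
\end{equation}
Let $U_i$ be a closed neighborhood of $\xi_i$ contained in the interior of $V_i$. By (F1) there is $R \ge 0$ such that
\begin{equation} \label{eq:R}
(x|y) \le R \quad \text{for all } i \in I,\ x \in G \setminus V_i \text{ and } y \in G \cap U_i .
\end{equation}
By Lemma \ref{lem:conv} and compactness, for every sufficiently large $n$ the elements $t_i=t_{i,n}$ satisfy
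\begin{equation} \label{eq:push}
t_i(\hG \setminus V_{-i}) \subseteq U_i \quad \text{for all } i \in I.
\end{equation}
Fix such an $n$. Each $w \in M$ has an expression
$$w=h_0t_{i_1}h_1 \cdots t_{i_l}h_l, \qquad l \ge 0,\ h_j \in H,\ i_j \in I,$$
which is {\it reduced}, meaning that $(h_j,i_{j+1}) \neq (1,-i_j)$ for $1 \le j<l$. We claim that every reduced expression with $l \ge 1$ satisfies
\begin{equation} \label{eq:claim}
h_1t_{i_2} \cdots t_{i_l}h_l \notin V_{-i_1} \quad \text{and} \quad t_{i_1}h_1 \cdots t_{i_l}h_l \in U_{i_1}.
\end{equation}
The second assertion follows from the first by \eqref{eq:push}. The first holds for $l=1$ because $V \cap H=\emptyset$. For $l>1$ the
element in question lies in $h_1U_{i_2}$ by induction, and this set misses $V_{-i_1}$ by \eqref{eq:disj}. This proves the claim.

Thus $w \in h_0V$ whenever $l \ge 1$. Since $h_0V$ is disjoint from $H \cup Hk$, such a $w$ is different from $1$ and from $k$.
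This gives the free product decomposition and shows that $k \notin M$.

It remains to bound the distance from an arbitrary geodesic $[1,w]$ to $M$. For $1 \le j \le l$ write $w=u_jv_j$, where
$$u_j=h_0t_{i_1} \cdots t_{i_{j-1}}h_{j-1}, \qquad v_j=t_{i_j}h_j \cdots t_{i_l}h_l .$$
Applying \eqref{eq:claim} to the reduced expressions $t_{-i_j}u_j^{-1}$ and $v_j$, we get $u_j^{-1} \notin V_{i_j}$ and $v_j \in U_{i_j}$.
Therefore $(1|w)_{u_j}=(u_j^{-1}|v_j) \le R$ by \eqref{eq:R}, and by \eqref{eq:prod} there is a point $p_j \in [1,w]$ with
$d(u_j,p_j) \le R+2\delta$. Put $u_0=p_0=1$ and $u_{l+1}=p_{l+1}=w$. The subsegments $[p_j,p_{j+1}]$, $0 \le j \le l$, cover $[1,w]$,
and slimness of quadrangles gives $[p_j,p_{j+1}] \subseteq \cO_{R+4\delta}([u_j,u_{j+1}])$.

Finally, $u_j \in M$ and $u_{j+1}=u_jt_{i_j}h_j$, where $t_{i_0}$ is read as $1$. Let $T=\max_i |t_i|$. The triangle with vertices
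$u_j$, $u_jt_{i_j}$, $u_{j+1}$ and the quasiconvexity of $H$ show that $[u_j,u_{j+1}] \subseteq \cO_{\delta+T+\eta}(M)$.
Hence $M$ is $(R+5\delta+T+\eta)$-quasiconvex.
\end{proof}

The rest of this section is not needed for Theorems \ref{thm:free}--\ref{thm:complete}. It shows that Lemma~\ref{lem:pp} also
contains the combination theorem of \cite{Min}.

Recall \cite{GH,BH} that the powers of an element $g$ of infinite order form a quasigeodesic. So $\langle g \rangle$ is quasiconvex, the sequences $g^{n}$ and $g^{-n}$ converge to
distinct points $g^{\infty}, g^{-\infty} \in \partial G$, and there is $C$ with $g^n \in \cO_C([1,g^m])$ for $0 \le n \le m$.
Let $E(g)$ be the set of $u \in G$ such that $ug^pu^{-1}=g^q$ for some non-zero integers $p,q$, and let $E^+(g)$ be the set of those $u$ for which one can take $p=q$.
Two elements of infinite order are {\it commensurable} if they have conjugate non-zero powers.

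\begin{cor}[{\cite[Thm. 5]{Min}}] \label{cor:comb}
Let $H \le G$ be quasiconvex, let $x_1,\dots,x_s \in G$, and let $g_1,\dots,g_s\in G$ be pairwise non-commensurable elements of infinite order.
Assume that for each $i$ the subgroup $E(g_i)$ coincides with $E^+(g_i)$ and meets both $H$ and $x_i^{-1}Hx_i$ trivially. Then for all large $n$
the subgroup $\langle H,x_1g_1^n,\dots,x_sg_s^n \rangle$ is quasiconvex, and is the free product of $H$ and a free group with basis
$x_1g_1^n,\dots,x_sg_s^n$.
\end{cor}

\begin{proof} We first show that if $A$ is an $\eta$-quasiconvex subgroup and $g^\infty \in \Lambda(A)$, then $A$ contains a positive power of $g$.
Take $a_m \in A$ tending to $g^\infty$. By (F1) and \eqref{eq:prod}, $d(1,[g^m,a_m]) \to \infty$. For fixed $n \geq 0$ and large $m$, the triangle with vertices $1,g^m,a_m$ therefore gives
$g^n \in \cO_{C+\delta}([1,a_m]) \subseteq \cO_{C+\delta+\eta}(A)$. So the elements $g^n$, $n \ge 0$, lie in finitely many right cosets of $A$, and two of them
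lie in the same one, as required.

The elements $t_{i,n}=x_ig_i^n$ tend to $\xi_i=x_ig_i^{\infty}=(x_ig_ix_i^{-1})^\infty$, and their inverses tend to $\xi_{-i}=g_i^{-\infty}$.
By the previous paragraph these points are outside $\Lambda(H)$. Suppose that $ug_i^{\epsilon\infty}=g_j^{\epsilon'\infty}$ with $u \in G$ and
$\epsilon,\epsilon' \in\{\pm 1\}$. Taking $A=\langle g_j \rangle$, we get $ug_i^{\epsilon p}u^{-1}=g_j^{\epsilon' q}$ for some $p>0$, and $q>0$ because the
positive powers of this element tend to $g_j^{\epsilon'\infty}$. It follows that $i=j$ and $u \in E(g_i)=E^+(g_i)$, and then that $\epsilon=\epsilon'$.
Hence the points $\xi_{\pm i}$ lie in $2s$ distinct $G$-orbits, and the stabilizers of $\xi_i$ and $\xi_{-i}$ are contained in $x_iE(g_i)x_i^{-1}$ and $E(g_i)$.
The family is thus $H$-independent, and Lemma \ref{lem:pp} applies with $k=g_1$.
\end{proof}

\section{Engulfing and separability}

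A virtually cyclic group is residually finite, and each of its subgroups is finite or of finite index. All its subgroups are therefore separable, and
Theorems \ref{thm:free} and \ref{thm:main} hold for it. From now on $G$ is a non-elementary hyperbolic group.

\begin{proof}[Proof of Theorem \ref{thm:free}] Let $x_1,\dots,x_s$ generate $G$, and suppose that $Q$ is infinite. Pick $2s$ distinct points
$\xi_{\pm 1},\dots,\xi_{\pm s} \in \partial G$. For $1 \le i \le s$, Lemma \ref{lem:poles} gives $q_{i,n} \in Q$ with $q_{i,n} \to x_i^{-1}\xi_i$ and
$q_{i,n}^{-1} \to \xi_{-i}$. Then $x_iq_{i,n} \to \xi_i$ and $(x_iq_{i,n})^{-1} \to \xi_{-i}$. By Lemma \ref{lem:pp}, with $H=\{1\}$ and any $k \neq 1$,
for large $n$ these $s$ elements freely generate a proper quasiconvex subgroup $M$. A finite index subgroup containing $M$ also contains $Q$, and hence
all the $x_i$. So $M$ is not engulfed, contrary to the hypothesis.
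\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}] By (F3) we may pass to $G/E$, which acts faithfully on its boundary. So assume that $E=\{1\}$.
Choose $x_1,\dots,x_s \in G \setminus H$ that generate $G$ together with $H$. By Lemma \ref{lem:generic} there are points
$\xi_1,\zeta_1,\dots,\xi_s,\zeta_s \in \partial G$ with trivial stabilizers, whose $G$-orbits are pairwise distinct and disjoint from $\Lambda(H)$.
Since $x_i \notin H$ and $k \notin H$, the $4s$ points
$$\xi_i, \quad \zeta_i, \quad x_i\xi_i, \quad k^{-1}\zeta_i \qquad (1 \le i \le s)$$
form an $H$-independent family. Use Lemma \ref{lem:poles}, with $N=G$, to find $a_{i,n} \in G$ such that $a_{i,n} \to \xi_i$ and $a_{i,n}^{-1} \to \zeta_i$,
and put $b_{i,n}=x_ia_{i,n}k$. Then $b_{i,n} \to x_i\xi_i$ and $b_{i,n}^{-1} \to k^{-1}\zeta_i$. By Lemma \ref{lem:pp}, for large $n$ the subgroup
$$M=\langle H,\ a_{1,n},\dots,a_{s,n},\ b_{1,n},\dots,b_{s,n} \rangle$$
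is quasiconvex and does not contain $k$. The subgroup $\langle M,k \rangle$ contains $H$ and every $x_i=b_{i,n}k^{-1}a_{i,n}^{-1}$, so it equals $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] First we show that $HE$ is separable for every quasiconvex subgroup $H$. This is clear if $HE$ has finite index.
Otherwise, let $k \notin HE$ and apply Theorem \ref{thm:complete} to $HE$, which is quasiconvex by (F3). The resulting subgroup $M$ is proper and quasiconvex,
so it lies in a proper finite index subgroup $L$. Then $HE \le L$, and $k \notin L$ because $\langle M,k \rangle=G$.

In particular $E$ is separable. Hence $Q \le E$, and $Q$ is finite. Since $E$ is finite, there is a finite index subgroup $G_0 \le G$ with $G_0 \cap E=Q$.
For a quasiconvex subgroup $H$, the subgroup $H_0=H \cap G_0$ is quasiconvex by (F3), and therefore
$$H_0Q=H_0(E \cap G_0)=H_0E \cap G_0$$
is closed in the profinite topology. So is $HQ$, being a finite union of left cosets of $H_0Q$. The closure of $H$ contains both $H$ and $Q$, and thus
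it equals $HQ$.
\end{proof}

\end{document}
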